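\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

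\title{A short proof of \'etale descent for Bott inverted algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F20, 14F42, 19E15}

\begin{document}

\begin{abstract}
Elmanto, Levine, Spitzweck and {\O}stv{\ae}r proved that inverting a Bott element computes the \'etale localization of any $\MGL$-module modulo $\ell^\nu$. We deduce this from one observation: over a field, the cofiber of an \'etale hypercover of the point has no mod-$\ell^\nu$ algebraic bordism in high weights. The proof works one weight at a time. It needs no convergence theorem for a localized slice tower and no ring structure on the Bott inverted spectrum. We also show that, at the prime $2$, the weight of the Bott element must be allowed to depend on the base.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic $K$-theory, motivic cohomology and algebraic cobordism all fail to satisfy \'etale descent. With finite coefficients, the failure is repaired by inverting one class. Thomason discovered this for $K$-theory \cite{Tho}, and Levine proved it for motivic cohomology \cite{Lev}. The main theorem of Elmanto, Levine, Spitzweck and {\O}stv{\ae}r \cite[Theorem 1.6]{ELSO} covers all $\MGL$-modules. The purpose of this paper is to give a short proof of their theorem.

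\subsection{Main result}
Fix a prime $\ell$ and $n=\ell^\nu$ with $\nu\ge1$. Put $\tilde n=n$, except that $\tilde n=4$ when $n=2$: as in \cite{ELSO}, mod-$2$ theories are acted on by mod-$4$ classes. Let $\e(n)$ be the exponent of $(\ZZ/n)^\times$. Call a $\ZZ[1/\ell]$-scheme $S$ \emph{admissible} if it is Noetherian of finite dimension and $\cd_\ell(k(x))<\infty$ for all $x\in S$.

\begin{definition}
A \emph{Bott element} of weight $e\geq1$ on a $\ZZ[1/\ell]$-scheme $S$ is a class $\tau\in(\MGL/\tilde n)^{0,e}(S)$ whose image in $H^{0,e}(k(x);\ZZ/\tilde n)=H^0_{\et}(k(x),\mu_{\tilde n}^{\otimes e})$ has order $\tilde n$ for every $x\in S$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $S$ be an admissible scheme.
\begin{enumerate}
\item There is a Bott element on $S$. If $\ell$ is odd, or if $\sqrt{-1}\in\mathcal O(S)$, its weight can be taken to be any positive multiple of $\e(\tilde n)$.
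\item For every Bott element $\tau$ and every $\MGL_S$-module $E$, the spectrum $E/n[\tau^{-1}]$ satisfies \'etale hyperdescent.
\item The map $E/n\to E/n[\tau^{-1}]$ is the \'etale localization of $E/n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:weight}
In \cite{ELSO} the weight is prescribed to be $\e(n)$ for odd $\ell$, and $n\e(n)$ for $\ell=2$. Theorem~\ref{thm:main} provides these weights unless $\ell=2$ and $\sqrt{-1}\notin\mathcal O(S)$. In that case our weight depends on $S$. This cannot be avoided: Appendix~\ref{app} gives admissible fields over which no class of the prescribed weight computes the \'etale localization. Up to this correction, Theorem~\ref{thm:main} contains all of \cite[Theorem 1.6]{ELSO}, including arbitrary modules when $n=2$.
\end{remark}

\subsection{Strategy}
Write $V=\MGL/n$. Let $V/\tau$ be the cofiber of $\tau$, and let $C$ be the cofiber of an \'etale hypercover of a scheme $X$. Restrict $V/\tau$ and $C\wedge V$ to a field $K$ over $X$. We show that neither has any sections over $K$ in weights $\geq\cd_\ell(K)$. The reason for $C$ is that it is now built from finite \'etale $K$-schemes. These are self-dual, and their cohomological dimension is at most that of $K$, so the claim reduces to Galois cohomology.

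Inverting a Bott element sends the weight to infinity, and fields detect zero objects. Hence Bott inversion kills both $V/\tau$ and $C\wedge V$. Since $V/\tau$ is dualizable, part (2) of the theorem follows formally. The same computation of $V/\tau$ on strictly henselian rings gives part (3).

\subsection{Earlier work}
We rely on two deep theorems, both of which are also inputs to \cite{ELSO}: the norm residue theorem and the computation of the slices of $\MGL$. They are stated in \S\ref{sec:inputs}. What is simplified is the passage from these inputs to the theorem.

In \cite[\S\S4, 5, 6.5]{ELSO} that passage compares two spectral sequences. It requires connectivity estimates for \'etale localized motivic spectra, the commutation of \'etale localization with colimits, and a convergence theorem for the Bott inverted slice spectral sequence. Bachmann, Elmanto and {\O}stv{\ae}r \cite{BEO} streamlined the comparison and extended the theorem to the sphere. They use a new convergence theorem for the slice filtration, and asymptotically associative multiplications on Moore spectra. Bachmann, Burklund and Xu \cite[\S6]{BBX} prove quantitative refinements by way of the convergence of the \'etale localized slice tower. None of these steps is needed here. We apply no localization to a tower, and every d\'evissage is finite.

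Several ideas are borrowed. The deduction of Thomason's theorem from motivic cohomology goes back to Levine. The norm residue theorem is used to obtain descent in a range in \cite{RO,CM}. Smashing with the cofiber of a hypercover in order to change the base to a field is an idea from \cite[\S6.5]{ELSO}, where Bachmann's help is acknowledged. There it reduces the theorem to the case of smooth schemes over a field. Our point is that the same move reduces it further, to hypercovers of a point in a fixed weight. The duality argument in \S\ref{sec:hyper} is the usual one for finite localizations \cite{Miller}. The use of the nilpotence of $\rho$ in \S\ref{sec:two} is suggested by the self-maps modulo powers of $\rho$ in \cite{BEO}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the facts we quote. Section~\ref{sec:vanishing} proves the vanishing results, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Appendix~\ref{app} justifies Remark~\ref{rem:weight} and is not used in the proof.

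\subsection{Conventions}
\begin{itemize}
\item We use stable $\infty$-categories, and $\map$ denotes the mapping spectrum.
\item All schemes and fields lie over $B=\Spec\ZZ[1/\ell]$. We put $B'=B$ for odd $\ell$ and $B'=\Spec\ZZ[1/2,\sqrt{-1}]$ for $\ell=2$. Thus $B'\to B$ is an \'etale cover.
\item We write $F(q)[p]=\Sigma^{p,q}F$. For $F\in\SH(S)$ and any $X\to S$ we put $\Gamma(X,F)=\map(\one_X,F_X)$ and $F^{p,q}(X)=\pi_{-p}\Gamma(X,F(q))$. The functor $\Gamma(X,-)$ preserves colimits for Noetherian $X$. Pullbacks are usually omitted from the notation.
\item A \emph{module} is an $\MGL$-module, $\otimes$ between modules is the tensor product over $\MGL$, and $V=\MGL/n$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{\'Etale localization}\label{sec:etale}
Let $U_\bullet\to X$ be an \'etale hypercover. Its terms are disjoint unions of \'etale $X$-schemes. Its \emph{cofiber} is
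\[
C=\operatorname{cofib}\Bigl(\colim_{\Delta^{\mathrm{op}}}\Sigma^\infty U_{\bullet+}\to\one_X\Bigr)\in\SH(X).
\]
A spectrum $G\in\SH(S)$ \emph{satisfies \'etale hyperdescent} if $\map(p_\#C,G(q))=0$ for all smooth $p\colon X\to S$, all such $C$, and all $q\in\ZZ$. We call $F$ \emph{acyclic} if $\map(F,G)=0$ for all such $G$. Equivalently, $F$ lies in the localizing subcategory generated by the objects $p_\#C(q)$. A map is an \'etale localization if its target satisfies \'etale hyperdescent and its cofiber is acyclic.

Hypercovers are stable under base change. So acyclic spectra form a $\wedge$-ideal, and they are preserved by all pullbacks and by $p_\#$ for smooth $p$. This has two consequences. If $M$ is an acyclic module, then so is $E\otimes M$ for every module $E$, by the bar construction. And $F$ is acyclic if its pullback along an \'etale cover $S'\to S$ is acyclic, as one sees by smashing $F$ with the \v{C}ech nerve of the cover.

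\begin{lemma}\label{lem:stalks}
Let $F\in\SH(S)$. Suppose that $\Gamma(X,F(q))=0$ for all $q\geq0$ and all strict henselizations $X$ of smooth $S$-schemes. Then $F$ is acyclic.
\end{lemma}

\begin{proof}
For $q\geq0$, let $F_q$ be the presheaf of spectra $\Gamma(-,F(q)[q])$ on smooth $S$-schemes. By continuity of $\SH$, its \'etale stalks vanish. If $G$ satisfies \'etale hyperdescent, then so does the presheaf $G_q$, and hence $\map(F_q,G_q)=0$ by \cite{DHI}. Now $\SH(S)$ is the limit of copies of $\SH^{S^1}(S)$ along $\Omega_{\mathbf G_m}$. Therefore $\map(F,G)=\lim_q\map(F_q,G_q)=0$.
\end{proof}

\subsection{Reduction to fields}
Finiteness of $\cd_\ell$ passes to finitely generated field extensions \cite[II.4]{Serre}. In particular, schemes of finite type over an admissible scheme are admissible.

\begin{lemma}\label{lem:fields}
Let $S$ be admissible and $F\in\SH(S)$. Suppose that $F^{*,*}(K)=0$ for every field $K$ over $S$ with $\cd_\ell(K)<\infty$. Then $F=0$.
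\end{lemma}

\begin{proof}
By localization and continuity, the pullbacks to the residue fields of $S$ are jointly conservative \cite[Corollary 14]{Bac}. So we may assume that $S$ is the spectrum of a field. Then the sections of a homotopy sheaf of $F$ over a connected smooth scheme inject into the stalk at its function field \cite[\S6.2 and Lemma 6.4.4]{Morel}. These stalks vanish by hypothesis.
\end{proof}

\subsection{Motivic cohomology and the slices of $\MGL$}\label{sec:inputs}
Let $\HH$ be the $\ell$-localization of Spitzweck's motivic cohomology spectrum. It is stable under base change, and over fields it agrees with Voevodsky's \cite{Spi1}. Our first input is the norm residue theorem in its Beilinson--Lichtenbaum form.

\begin{theorem}[{\cite{Voe11}, \cite[Theorem 1.2]{Gei}; see \cite[\S3, \S4.1.1]{Spi1}}]\label{thm:BL}
Let $X$ be essentially smooth over $B$, or the spectrum of a field, and let $\alpha\colon X_{\et}\to X_{\mathrm{Zar}}$ be the projection. Then $\Gamma(X,\HH/n(q))=0$ for $q<0$. For $q\geq0$, the natural and multiplicative comparison map to \'etale cohomology induces an equivalence
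\[
\Gamma(X,\HH/n(q))\simeq R\Gamma\bigl(X_{\mathrm{Zar}},(R\alpha_*\mu_n^{\otimes q})^{\leq q}\bigr).
\]
\end{theorem}

In particular, if $X$ is also local, then
\begin{equation}\label{eq:stable}
\Gamma(X,\HH/n(q))\simeq R\Gamma(X_{\et},\mu_n^{\otimes q})\qquad\text{for }q\geq\cd_\ell(X).
\end{equation}

Over a field $K$, the comparison map comes from the \'etale realization
\[
r\colon\SH(K)\to\DM(K;\ZZ/n)\to\DM_{\et}(K;\ZZ/n)\simeq\mathrm D(K_{\et};\ZZ/n),
\]
where the equivalence is Suslin's \cite[Theorem 4.5.2]{CD16}. The functor $r$ is symmetric monoidal and preserves colimits. It sends $\one(1)$ to $\mu_n$, and it sends $\Sigma^\infty U_+$ to the free sheaf $\ZZ/n[U]$ when $U$ is \'etale over $K$. The right adjoint of the first arrow takes the unit to $\HH/n$, so the counit yields a map $c\colon r(\HH/n)\to\ZZ/n$. The comparison map is obtained by applying $r$ and composing with $c$.

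Our second input is due to Hopkins--Morel and Hoyois over fields \cite{Hoy}, and to Spitzweck over $B$. Let $\f_j\in\SH(B)$ be the $j$-th effective cover of $\MGL_{(\ell)}$. Over any other scheme, $\f_j$ denotes the pullback of this spectrum.

\begin{theorem}\label{thm:slices}
The tower $\cdots\to\f_1\to\f_0=\MGL_{(\ell)}$ has the following properties.
\begin{enumerate}
\item It is a multiplicative tower of modules, with associated graded $\HH[x_1,x_2,\dots]$, where $x_i$ has bidegree $(2i,i)$. Thus the module $\f_j/\f_{j+1}$ is a finite sum of copies of $\HH(j)[2j]$.
\item The spectrum $\f_j$ is a colimit of spectra $\MGL_{(\ell)}(i)[2i]$ with $i\geq j$.
\item If $X$ is smooth over $B$, then $\f_j^{p,q}(X)=0$ for $j>q-p+\dim X+1$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 3.1]{Spi2} together with the multiplicativity of the slice filtration \cite{GRSO}. For (2) and (3), see the proof of Corollary 5.9 and Corollary 4.6 in \cite{Spi2}.

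We also use a classical fact about number rings, due to Tate \cite[I.4.10(c), II.2.9]{Milne}. If $U$ is a nonempty open subscheme of $B$ or $B'$, then
\begin{equation}\label{eq:tate}
H^p_{\et}(U,\mu_n^{\otimes q})\cong\bigoplus_{U(\RR)}H^p_{\et}(\RR,\mu_n^{\otimes q})\qquad\text{for }p\geq3.
\end{equation}
For $U\subset B'$ the right hand side is zero.

\subsection{Inverting a Bott element}\label{sec:invert}
The identity of the mod-$n$ Moore spectrum is killed by $\tilde n$. So there is a map $\phi\colon\one/\tilde n\wedge\one/n\to\one/n$ which restricts to the identity of $\one\wedge\one/n$. Fix any such map. We do not assume that it is associative or commutative.

After smashing with $\HH$, the map $\phi$ becomes the usual product. Indeed, the two $\HH$-linear maps agree on the bottom cell, the other cells have dimension $1$ or $2$, and $H^{p,0}(B;\ZZ/n)=0$ for $p<0$.

Through $\phi$, a class $\tau\in(\MGL/\tilde n)^{0,e}(S)$ defines a module map $\tau\colon V\to V(e)$. By the last paragraph, $\tau\otimes\HH$ is multiplication by the image of $\tau$ in motivic cohomology. We put
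\[
V/\tau=\operatorname{cofib}\bigl(V\xrightarrow{\tau}V(e)\bigr),\qquad
V[\tau^{-1}]=\colim\bigl(V\xrightarrow{\tau}V(e)\xrightarrow{\tau}V(2e)\to\cdots\bigr),
\]
so that $E/n[\tau^{-1}]=E\otimes V[\tau^{-1}]$. Three formal properties will be used.
\begin{itemize}
\item[(T1)] The module $V/\tau$ has four cells. In particular it is dualizable.
\item[(T2)] For any module $Y$, the cofiber of $Y/n\to Y\otimes V[\tau^{-1}]$ is a colimit of finite extensions of twists of $Y\otimes V/\tau$.
\item[(T3)] The modules $V/\tau$ and $V[\tau^{-1}]$ are killed by $n^4$. Indeed, each is the cofiber of a map between sums of twists of $V$, and $n^2$ kills $V$.
\end{itemize}

\section{Vanishing in high weights}\label{sec:vanishing}

The following d\'evissage carries vanishing statements from $\HH$ to $\MGL$. Note that the higher slices only raise the weight.

\begin{lemma}\label{lem:devissage}
Let $M$ be a module over $X$. Assume one of the following.
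\begin{itemize}
\item[(i)] $X$ is the spectrum of a field, and $M$ is bounded below in the homotopy $t$-structure.
\item[(ii)] $X$ is a smooth $B$-scheme or a strict henselization of one, and $M$ is a finite extension of modules $\MGL(a)[b]$.
\end{itemize}
Fix $p,q\in\ZZ$ and $N\geq0$. If $(M\otimes\HH)^{p+2j,q+j}(X)=0$ for all $j\geq N$, then $(M\otimes\f_N)^{p,q}(X)=0$.
\end{lemma}

\begin{proof}
By the hypothesis and Theorem~\ref{thm:slices}(1), the map $(M\otimes\f_{j+1})^{p,q}(X)\to(M\otimes\f_j)^{p,q}(X)$ is surjective for $j\geq N$. It remains to see that these groups vanish for $j\gg0$. In case (ii) this follows from Theorem~\ref{thm:slices}(3) and continuity. In case (i), $\MGL$ is connective and $\f_j$ is $j$-connective by Theorem~\ref{thm:slices}(2). So the connectivity of $M\otimes\f_j$ tends to infinity, and Morel's connectivity theorem applies \cite[Theorem 2.3]{Hoy}.
\end{proof}

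All the modules $M$ below are killed by a power of $\ell$, so that $M\otimes\f_0=M$.

\begin{proposition}\label{prop:C}
Let $K$ be a field with $\cd_\ell(K)<\infty$, and let $C$ be the cofiber of an \'etale hypercover $U_\bullet\to\Spec K$. Then $\Gamma(K,C\wedge V(q))=0$ for $q\geq\cd_\ell(K)$.
\end{proposition}

\begin{proof}
The module $C\wedge V$ is connective. By Lemma~\ref{lem:devissage} it suffices to prove that $\Gamma(K,C\wedge\HH/n(q))=0$ for all $q\geq\cd_\ell(K)$. For $A\in\SH(K)$, the functor $r$ and the map $c$ give a natural map
\[
\gamma_A\colon\Gamma(K,A\wedge\HH/n(q))\longrightarrow R\Gamma\bigl(K_{\et},r(A)\otimes_{\ZZ/n}\mu_n^{\otimes q}\bigr).
\]
Both sides preserve colimits in $A$. For the right hand side this holds because $\cd_\ell(K)<\infty$ \cite[Lemma 1.1.7]{CD16}.

Let $L/K$ be finite separable. Then $A=\Sigma^\infty\Spec L_+$ is dualizable and self-dual, because $p_\#\simeq p_*$ for finite \'etale $p$ \cite[Theorem 2.4.50]{CD19}. Since $r$ is symmetric monoidal, duality identifies $\gamma_A$ with the comparison map
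\[
\Gamma(L,\HH/n(q))\to R\Gamma(L_{\et},\mu_n^{\otimes q}).
\]
This is an equivalence by \eqref{eq:stable}, as $\cd_\ell(L)\leq\cd_\ell(K)\leq q$. The spectrum $C$ is built from such $A$ by colimits, so $\gamma_C$ is an equivalence.

Finally, $r(C)=0$. Indeed, its stalk at a separable closure $K^s$ computes the reduced homology of the contractible simplicial set $U_\bullet(K^s)$.
\end{proof}

\begin{proposition}\label{prop:Q}
Let $X$ be the spectrum of a field of finite $\ell$-cohomological dimension, or a strict henselization of a smooth $B$-scheme. Let $\tau$ be a Bott element on $X$. Then $\Gamma(X,(V/\tau)(q))=0$ for $q\geq\cd_\ell(X)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:devissage} it suffices to show that
\[
\tau\colon\Gamma(X,\HH/n(q))\to\Gamma(X,\HH/n(q+e))
\]
is an equivalence for all $q\geq\cd_\ell(X)$. By \eqref{eq:stable}, this is the map on \'etale cohomology given by multiplication with a generator of $\mu_n^{\otimes e}$. It is therefore induced by an isomorphism of sheaves $\mu_n^{\otimes q}\cong\mu_n^{\otimes(q+e)}$.
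\end{proof}

\begin{corollary}\label{cor:zero}
Let $X$ be admissible, let $\sigma$ and $\tau$ be Bott elements on $X$, and let $C$ be the cofiber of an \'etale hypercover of $X$. Then
\[
C\wedge V[\sigma^{-1}]=0\qquad\text{and}\qquad V/\tau\otimes V[\sigma^{-1}]=0.
\]
\end{corollary}

\begin{proof}
Each of these spectra is the colimit of a sequence $F\to F(e)\to F(2e)\to\cdots$, where $e\geq1$ is the weight of $\sigma$, and $F=C\wedge V$ or $F=(V/\tau)/n$. Let $K$ be a field over $X$ with $\cd_\ell(K)<\infty$. The pullback of $C$ to $K$ is the cofiber of a hypercover of $\Spec K$. So for each $q\in\ZZ$, Propositions~\ref{prop:C} and~\ref{prop:Q} give $\Gamma(K,F(q+ie))=0$ for $i\gg0$. Pass to the colimit over $i$ and apply Lemma~\ref{lem:fields}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first construct Bott elements over $B'$. We then prove parts (2) and (3) of Theorem~\ref{thm:main}, and last the remaining case of part (1).

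\subsection{Bott elements in algebraic cobordism}

\begin{proposition}\label{prop:bott}
For every positive multiple $e$ of $\e(\tilde n)$, there is a Bott element of weight $e$ on $B'$.
\end{proposition}

\begin{proof}
We may assume $n=\tilde n$. The sheaf $\mu_n^{\otimes e}$ is constant on $B$, so it has a generator $\theta\in H^{0,e}(B';\ZZ/n)$. The obstruction to lifting $\theta$ along $V\to\HH/n$ lies in $(\f_1/n)^{1,e}(B')$. By Theorem~\ref{thm:BL} and \eqref{eq:tate}, we have $H^{p,q}(B';\ZZ/n)=0$ for $p\geq3$ and $q\geq2$. In particular $H^{1+2j,e+j}(B';\ZZ/n)=0$ for $j\geq1$. So the obstruction group vanishes by Lemma~\ref{lem:devissage}.
\end{proof}

Pulling back proves Theorem~\ref{thm:main}(1) when $\ell$ is odd or $\sqrt{-1}\in\mathcal O(S)$.

\subsection{\'Etale hyperdescent}\label{sec:hyper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $Q=V/\tau$ and $G=E\otimes V[\tau^{-1}]$. By Corollary~\ref{cor:zero} we have $Q\otimes G=0$. The dual $Q^\vee$ exists by (T1) and is a retract of $Q^\vee\otimes Q\otimes Q^\vee$, so $Q^\vee\otimes G=0$ as well. Hence $\map_{\MGL}(Y\otimes Q,G)=0$ for every module $Y$. By (T2) it follows that
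\begin{equation}\label{eq:local}
\map_{\MGL}(Y/n,G)\simeq\map_{\MGL}(Y\otimes V[\tau^{-1}],G).
\end{equation}

Now let $p\colon X\to S$ be smooth, let $C$ be the cofiber of an \'etale hypercover of $X$, and take $Y=\MGL\wedge p_\#C(-q)$. The projection formula and Corollary~\ref{cor:zero} give
\[
Y\otimes V[\tau^{-1}]\simeq p_\#\bigl(C\wedge V[\tau^{-1}]\bigr)(-q)=0.
\]
By \eqref{eq:local}, multiplication by $n$ is invertible on $\map_{\MGL}(Y,G)=\map(p_\#C,G(q))$. By (T3) it is also nilpotent. Hence this spectrum is zero.
\end{proof}

\subsection{Identification with the \'etale localization}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By part (2), (T2) and \S\ref{sec:etale}, it suffices to show that $Q=V/\tau$ is acyclic. This can be checked on the \'etale cover $S\times_BB'$, so we may assume that $S$ lies over $B'$.

Choose a Bott element $\sigma$ on $B'$ by Proposition~\ref{prop:bott}. Strictly henselian schemes have cohomological dimension $0$. So Proposition~\ref{prop:Q} and Lemma~\ref{lem:stalks} show that $V/\sigma$ is acyclic over $B'$, and hence over $S$. By (T2), the map $Q/n\to Q\otimes V[\sigma^{-1}]$ has acyclic cofiber. Its target is zero by Corollary~\ref{cor:zero}. Thus $Q/n$ is acyclic, and therefore so is $Q/n^4$. By (T3), $Q$ is a retract of $Q/n^4$.
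\end{proof}

\subsection{Bott elements at the prime $2$}\label{sec:two}
It remains to find a Bott element on an arbitrary admissible scheme $S$ when $\ell=2$. The real place of $B$ now produces obstructions. Those in low filtration are removed by taking a power. The others are highly divisible by the class $\rho\colon\one\to\one(1)[1]$ of the unit $-1$, and so they vanish on $S$.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}(1)]
We may assume $n=\tilde n\geq4$.

\emph{Step 1: there is an $s\geq1$ such that $\rho^s$ acts as zero on $\f_N/n$ over $S$, for all $N$.}
Let $K$ be a field with $\cd_2(K)<\infty$. By Theorem~\ref{thm:BL} and Lemma~\ref{lem:devissage}, $V^{p,*}(K)=0$ for $p>\cd_2(K)$. Lemma~\ref{lem:fields} then gives $V[\rho^{-1}]=0$ over $S$. Since $V$ is a compact module, some power $\rho^s\colon V\to V(s)[s]$ is null as a module map. Now tensor with $\f_N$.

\emph{Step 2: for $N=s+2$, every element of $(\f_N/n)^{1,*}(B)$ is a multiple of $\rho^s$.}
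By \eqref{eq:tate}, for $p\geq3$ the sheaf $R^p\alpha_*\ZZ/2$ on $B$ is constant of order $2$, generated by $\rho^p$. Constant Zariski sheaves on $B$ are flasque, and $\dim B=1$. So for $p\geq4$, Theorem~\ref{thm:BL} shows that $H^{p,q}(B;\ZZ/2)$ is $H^p_{\et}(\RR,\ZZ/2)$ if $q\geq p$, and zero otherwise. Hence
\[
\rho\colon H^{p,q}(B;\ZZ/2)\to H^{p+1,q+1}(B;\ZZ/2)
\]
is bijective for $p\geq4$.

Let $D_s$ be the cofiber of $\rho^s\colon\one(-s)[-s]\to\one$. We have just shown that $(D_1\wedge\HH/2)^{p,*}(B)=0$ for $p\geq5$. The spectrum $D_s\wedge\HH/n$ is a finite extension of the spectra $(D_1\wedge\HH/2)(-i)[-i]$ with $0\leq i<s$. So $(D_s\wedge\HH/n)^{p,*}(B)=0$ for $p\geq s+4$. Lemma~\ref{lem:devissage}, applied to $M=D_s\wedge V$, gives $(D_s\wedge\f_N/n)^{1,*}(B)=0$. This implies the claim.

\emph{Step 3: lifting.}
The pairing $\phi$ induces a product on the spectral sequence of the tower $\{\f_j/n\}$ over $B$, and the differentials satisfy the Leibniz rule \cite[Proposition 2.24]{RSO}. By Theorem~\ref{thm:slices}(1) and \S\ref{sec:invert}, the $E_1$-page is the graded commutative $\ZZ/n$-algebra $H^{*,*}(B;\ZZ/n)[x_1,x_2,\dots]$. If $y\in H^{0,*}(B;\ZZ/n)$ survives to $E_r$, then $d_r(y^n)=ny^{n-1}d_r(y)=0$, so $y^n$ survives to $E_{r+1}$.

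Let $\theta\in H^{0,\e(n)}(B;\ZZ/n)$ be a generator. By induction, $\theta^{n^{N-1}}$ survives to $E_N$. That is, it lifts to a class $z\in((\f_0/\f_N)/n)^{0,e}(B)$, where $e=n^{N-1}\e(n)$. The boundary of $z$ lies in $(\f_N/n)^{1,e}(B)$, so it vanishes on $S$ by Steps 1 and 2. Hence the pullback of $z$ lifts to $V^{0,e}(S)$, and any lift is a Bott element.
\end{proof}

\appendix
\section{The weight at the prime $2$}\label{app}

The weight $n\e(n)$ prescribed in \cite{ELSO} for $\ell=2$ is a power of $2$. We show that no fixed power of $2$ works for all admissible fields. The obstruction is the family of differentials known from Real cobordism \cite{HK} and from motivic computations over $\RR$ \cite{Hill}. The construction in \cite[\S6.3]{ELSO} applies the Leibniz rule for every $d_r$ to a class that need not survive to $E_r$.

\begin{proposition}
Let $n=2^\nu\geq4$ and $e=2^i\geq2$. There is a field $k$ of characteristic $0$ with $\cd_2(k)<\infty$ such that $\HH/n[\tau^{-1}]=0$ for every $\tau\in V^{0,e}(k)$. The \'etale localization of $\HH/n$ over $k$ is not zero.
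\end{proposition}

\begin{proof}
By Pfister's theorem there is a finitely generated extension $k$ of $\RR$ of level $2^{2e-1}$ \cite[XI.2]{Lam}. It is not formally real, so $\cd_2(k)=\cd_2(k(\sqrt{-1}))<\infty$ \cite[II.4]{Serre}. The sum of $2^{2e-1}$ squares is an anisotropic form over $k$. By the Arason--Pfister Hauptsatz \cite[X.5]{Lam}, it follows that $\rho^{2e-1}\neq0$ in $K^M_{2e-1}(k)/2=H^{2e-1,2e-1}(k;\ZZ/2)$.

We use the Milnor operations $Q_j$ \cite[\S\S12--13]{Voe03}. The operation $Q_j$ has bidegree $(2w+1,w)$, where $w=2^j-1$. It is dual to $\tau_j$ in the quotient $H^{*,*}[\tau_0,\tau_1,\dots]/(\tau_j^2=\rho\tau_{j+1})$ of the dual Steenrod algebra. Let $t$ be the nonzero class in $H^{0,1}(k;\ZZ/2)$. The coaction sends $t$ to $t+\rho\tau_0$, and hence sends $t^e$ to $t^e+\rho^{2e-1}\tau_i$. Thus
\[
Q_i(t^e)=\rho^{2e-1}\neq0.
\]

The reduction map $V\to\HH/2$ is the external product of the Thom class $u$ of $\MGL$ and the bottom class $\iota$ of $\one/n$. We have $Q_ju=0$ for all $j$, because $H^{2w+1,w}(\MGL;\ZZ/2)=0$. We have $Q_0\iota=0$ because $4\mid n$. We have $Q_j\iota=0$ for $j>0$, because $H^{p,w}(k;\ZZ/2)=0$ for $p>w$. The Cartan formula for $Q_i$ involves only $\rho$ and products of the $Q_j$. So $Q_i$ kills $u\times\iota$, and with it the reduction of any $\tau\in V^{0,e}(k)$.

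This reduction lies in $H^{0,e}(k;\ZZ/2)=\{0,t^e\}$, so it is zero. Therefore the image of $\tau$ in $H^0_{\et}(k,\mu_n^{\otimes e})$ is not a generator of $\mu_n^{\otimes e}$, and is nilpotent. Hence $\HH/n[\tau^{-1}]=0$. On the other hand, Theorem~\ref{thm:main} identifies the \'etale localization of $\HH/n$ with $\HH/n[\sigma^{-1}]$ for a Bott element $\sigma$, and $(\HH/n[\sigma^{-1}])^{0,0}(k)\cong\ZZ/n$.
\end{proof}

\end{document}
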